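\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\Bbbk}
\newcommand{\Rbar}{\overline{\mathbb R}}
\newcommand{\Trop}{\mathcal{T}\!rop}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Tropical schemes, multiplicities, and linear functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Maclagan and Rinc\'on: the
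bend congruence of an ideal is equivalent to its tropicalization and to
its valuated matroids, and it determines the multiplicities of the
tropical variety. The method is to evaluate tropical polynomials on all
linear functionals on the coordinate ring. This reduces the first
theorem to Cramer's rule, and the second to counting linearly
independent monomials.
\end{abstract}

\maketitle

\section{Introduction}

Tropicalizing a subscheme $Y$ of an algebraic torus produces a
polyhedral complex $\trop(Y)$ with a multiplicity on each maximal cell.
J.~and N.~Giansiracusa \cite{GG16} gave the set $\trop(Y)$ a scheme
structure. If $I$ is the ideal of $Y$, this structure is a congruence
$\Trop(I)$ on the semiring of tropical Laurent polynomials. Maclagan and
Rinc\'on \cite{MR20} determined what this congruence remembers about
$I$. In this paper we give simpler proofs of their two main theorems.

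The first is the following.

\begin{theorem}[{\cite[Theorems 1.1 and 4.2]{MR20}}]\label{t:equivalent}
Let $K$ be any field with a real valuation, and let $I$ be an ideal of
$K[x_1^{\pm1},\dots,x_n^{\pm1}]$. Each item below can be reconstructed
from either of the other two:
\begin{enumerate}
\item the congruence $\Trop(I)$;
\item the ideal $\trop(I)$;
\item the valuated matroids of the graded pieces $I^h_d$, $d\ge0$, of
the homogenization $I^h\subset K[x_0,\dots,x_n]$.
\end{enumerate}
The same is true for a homogeneous ideal $I\subset K[x_0,\dots,x_n]$,
with $I_d$ in place of $I^h_d$.
\end{theorem}

We prove $(1)\Leftrightarrow(2)$ in Section~\ref{s:congruence} and
$(2)\Leftrightarrow(3)$ in Section~\ref{s:matroids}. The second theorem
is proved in Section~\ref{s:multiplicity}, in the form of the explicit
formula \eqref{eq:mult}.

\begin{theorem}[{\cite[Theorem 1.2]{MR20}}]\label{t:mult}
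For every ideal $I\subset K[x_1^{\pm1},\dots,x_n^{\pm1}]$, with
associated subscheme $Y$, the congruence $\Trop(I)$ determines the
multiplicity of each maximal cell of $\trop(Y)$.
\end{theorem}

The difficulty in both theorems is that $\Trop(I)$ is given by
generators, and a derivation of a relation $F\sim G$ may pass through
monomials that occur in neither $F$ nor $G$. In \cite{MR20} this is
overcome by rewriting derivations with six local moves (Proposition~2.6
there). The rewriting is used to show that $\Trop$ commutes with
homogenization and with initial degeneration (Propositions~2.9 and~3.4
there). The theorems then follow from biduality for tropical linear
spaces \cite{Rin12}, the description of valuated matroids by their
vectors \cite{MT01}, and the theorem of \cite{GG16} on Hilbert
polynomials.

We use none of these results, and we never examine a derivation. A
linear functional $\varphi$ on the coordinate ring of $Y$ assigns a
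value $\langle F,\varphi\rangle$ to each tropical polynomial $F$. The
set of \emph{all} functionals is stable under multiplication by
monomials, so having the same values is a congruence. It contains the
generators of $\Trop(I)$, and hence all of $\Trop(I)$. The coordinate
functionals of one well-chosen basis of monomials then decide whether
$F$ lies in $\trop(I)$, and at the same time write $F$ in terms of
circuits.

The simplification comes from working with the dual of the whole
coordinate ring, with no grading. The other ingredients have
precedents. In a single degree of a homogeneous ideal, duality between
bend relations and tropical linear spaces is used in \cite{GG16,MR20};
see also \cite{GG18}. Our Proposition~\ref{p:key} contains a direct
proof of the relevant biduality. Choosing a basis of minimal weight is a
standard device for valuated matroids \cite{DW92}, and it appears in the
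final remark of \cite{MR20}. Counting monomials to compute a degree is
the method of \cite[Lemma~5.2]{MR22}. Other descriptions of quotients by
bend relations are due to Lorscheid \cite{Lor}, through Macpherson's
semiring of finitely generated submodules, and to Jun and Tolliver
\cite{JT26}, through flats of valuated matroids. Lorscheid also extends
the recovery of multiplicities to blue schemes.

Finally, at the end of Section~\ref{s:matroids} we note that the values
$\langle F,\varphi\rangle$ characterize the class of $F$ modulo
$\Trop(I)$. This is not needed for the two theorems.

\section{The congruence and the ideal}\label{s:congruence}

In this section we fix notation and prove that $\Trop(I)$ and $\trop(I)$
determine each other.

Let $\Rbar=\mathbb R\cup\{\infty\}$, with operations $\oplus=\min$ and
$\odot=+$, and let $\val\colon K\to\Rbar$ be a valuation, possibly
trivial. To treat Laurent and ordinary polynomials together, let
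$\Lambda$ be either $\mathbb Z^n$ or $\mathbb N^{n+1}$. Fix an ideal
$I\subset K[\Lambda]$, and put
\[
A:=K[\Lambda]/I \qquad\text{and}\qquad S:=\Rbar[\Lambda].
\]
We write $f_u$ and $F_u$ for the coefficients of $x^u$ in
$f\in K[\Lambda]$ and $F\in S$. The support of $F$ is the finite set
$\supp(F)=\{u:F_u\ne\infty\}$, and $F^{\hat v}$ denotes $F$ with the
coefficient $F_v$ replaced by $\infty$. The tropicalization of $f$ is
$\trop(f)=\bigoplus_u\val(f_u)\odot x^u$. An empty minimum is $\infty$.
A \emph{congruence} on $S$ is an equivalence relation compatible with
$\oplus$ and $\odot$.

\begin{definition}
The ideal $\trop(I)\subset S$ is generated by all $\trop(f)$ with
$f\in I$. The congruence $\Trop(I)$ is the smallest one containing the
\emph{bend relations} $\trop(f)\sim\trop(f)^{\hat v}$ for all $f\in I$
and $v\in\supp(f)$.
\end{definition}

From now on $\sim$ refers to $\Trop(I)$. Since $I$ is closed under
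multiplication by monomials, the elements of $\trop(I)$ are the finite
sums
\begin{equation}\label{eq:sums}
\textstyle\bigoplus_i a_i\odot\trop(h_i),
\qquad a_i\in\mathbb R,\quad 0\neq h_i\in I.
\end{equation}

For $F\in S$ and a $K$-linear functional $\varphi\colon A\to K$, set
\[
\langle F,\varphi\rangle:=\min_u\,\bigl(F_u+\val\varphi(x^u)\bigr).
\]

\begin{lemma}\label{l:invariant}
If $F\sim G$, then $\langle F,\varphi\rangle=\langle G,\varphi\rangle$
for every $\varphi$.
\end{lemma}

\begin{proof}
Write $F\equiv G$ if $\langle F,\varphi\rangle=\langle G,\varphi\rangle$
for every $\varphi$. Let $x^u\varphi$ be the functional
$a\mapsto\varphi(x^ua)$. For $H\in S$ we have
\[
\langle F\oplus H,\varphi\rangle
 =\min\bigl(\langle F,\varphi\rangle,\langle H,\varphi\rangle\bigr),
\qquad
\langle F\odot H,\varphi\rangle
 =\min_u\bigl(H_u+\langle F,x^u\varphi\rangle\bigr),
\]
so $\equiv$ is a congruence. If $f\in I$ then
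$\sum_u f_u\varphi(x^u)=0$, so the valuation of each summand is at least
the minimum of the valuations of the others. This says that
$\trop(f)\equiv\trop(f)^{\hat v}$ for every $v$. Hence $\equiv$ contains
$\Trop(I)$.
\end{proof}

\begin{example}
Functionals see more than points do. Let
$I=\langle(x-1)^2\rangle\subset\mathbb C[x^{\pm1}]$, with the trivial
valuation. The tropical polynomials $x\oplus0$ and $0$ agree on
$\trop(Y)=\{0\}$. On the functional $\varphi(f)=f'(1)$ they take the
values $0$ and $\infty$, so they are not equivalent.
\end{example}

We next need some linear algebra. Call a finite set $B\subset\Lambda$
\emph{independent} if the monomials $x^b$, $b\in B$, are linearly
independent in $A$. If $B$ is independent and $B\cup u$ is not, then
$x^u=\sum_{b\in B}c_{ub}x^b$ in $A$ for unique $c_{ub}\in K$. The
polynomial
\[
g_{B,u}:=x^u-\sum_{b\in B}c_{ub}x^b
\]
spans the space of elements of $I$ supported in $B\cup u$. We call these
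polynomials the \emph{circuits} of $I$.

A \emph{basis} of a finite set $E\subset\Lambda$ is a maximal
independent subset. Identify the span of $\{x^u:u\in E\}$ in $A$ with
$K^r$, and for each $r$-element subset $B\subset E$ put
\[
p_E(B):=\val\det\,(x^b)_{b\in B}.
\]
This is finite exactly when $B$ is a basis of $E$, and another
identification changes $p_E$ by an additive constant. For a basis $B$,
and for $b\in B$ and $u\in E\setminus B$, Cramer's rule gives
\begin{equation}\label{eq:cramer}
\val(c_{ub})=p_E\bigl((B\setminus b)\cup u\bigr)-p_E(B).
\end{equation}

Both theorems rest on the following proposition.

\begin{proposition}\label{p:key}
For $F\in S$ the following are equivalent:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $F\in\trop(I)$;
\item $F\sim F^{\hat v}$ for every $v\in\supp(F)$;
\item $F$ is a sum \eqref{eq:sums} in which every $h_i$ is a circuit of
$I$.
\end{enumerate}
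\end{proposition}

\begin{proof}
Clearly (c) implies (a). Deleting the term $x^v$ commutes with $\oplus$
and with scalars, so (a) implies (b) by \eqref{eq:sums}.

Assume (b). Let $E=\supp(F)$, and choose a basis $B$ of $E$ minimizing
$p_E(B)+\sum_{b\in B}F_b$. Comparing $B$ with $(B\setminus b)\cup u$ and
using \eqref{eq:cramer}, we get
\begin{equation}\label{eq:optimal}
F_u+\val(c_{ub})\ge F_b
\qquad\text{for all } b\in B \text{ and } u\in E\setminus B.
\end{equation}
For $b\in B$, choose a functional $\varphi_b$ on $A$ with
$\varphi_b(x^b)=1$ and $\varphi_b(x^{b'})=0$ for $b'\in B\setminus b$.
Then $\varphi_b(x^u)=c_{ub}$ for $u\in E\setminus B$. By
Lemma~\ref{l:invariant} and \eqref{eq:optimal},
\[
F_b\ \ge\ \langle F,\varphi_b\rangle
\ =\ \langle F^{\hat b},\varphi_b\rangle
\ =\ \min_{u\in E\setminus B}\bigl(F_u+\val(c_{ub})\bigr)\ \ge\ F_b.
\]
Equality holds throughout, so the two sides of
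\[
F=\bigoplus_{u\in E\setminus B}F_u\odot\trop(g_{B,u})
\]
have the same coefficient at each $b\in B$. Their other coefficients
agree by the definition of $g_{B,u}$. This proves (c).
\end{proof}

\begin{proof}[Proof of $(1)\Leftrightarrow(2)$ in Theorem~\ref{t:equivalent}]
The equivalence of (a) and (b) describes $\trop(I)$ in terms of
$\Trop(I)$. Conversely, the relations $F\sim F^{\hat v}$ with
$F\in\trop(I)$ lie in $\Trop(I)$ and include its generators, so they
generate it.
\end{proof}

The proposition also allows us to enlarge the field.

\begin{corollary}\label{c:extension}
If $K'/K$ is an extension of real-valued fields and $I'=IK'[\Lambda]$,
then $\trop(I')=\trop(I)$.
\end{corollary}

\begin{proof}
Since $K'[\Lambda]/I'=K'\otimes_KA$, the ideals $I$ and $I'$ have the
same independent sets and the same circuits. Apply the equivalence of
(a) and (c) to both.
\end{proof}

\section{Multiplicities of maximal cells}\label{s:multiplicity}

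In this section $\Lambda=\mathbb Z^n$. We deduce Theorem~\ref{t:mult} by
reading the multiplicities directly from $\trop(I)$.

For $w\in\mathbb R^n$ and $F\in S$ with $F\ne\infty$, let
$F(w)=\min_u(F_u+w\cdot u)$, and let $\supp_w(F)$ be the set of $u$
attaining this minimum. If $F$ is a sum \eqref{eq:sums}, then
$\supp_w(F)$ is the union of one or more of the sets
$\supp_w(\trop(h_i))$. The tropical variety $\trop(Y)$ consists of the
$w$ for which no $\supp_w(\trop(f))$ with $0\ne f\in I$ is a singleton.
Equivalently, no $\supp_w(F)$ with $\infty\neq F\in\trop(I)$ is a
singleton. Thus $\trop(I)$ determines $\trop(Y)$.

We recall the definition of multiplicity from \cite[Section 3.4]{MS15}.
It is made over an algebraically closed extension of $K$, and by
Corollary~\ref{c:extension} we may assume that this is $K$ itself. Let
$\Gamma=\val(K^*)$, let $R$ be the valuation ring, and let $\K$ be the
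residue field, which is algebraically closed. Fix a splitting
$\gamma\mapsto t^\gamma$ of $\val\colon K^*\to\Gamma$. The initial ideal
$\inn_w(I)\subset\K[\mathbb Z^n]$ is generated by the initial forms
\[
\inn_w(f):=\sum_{u\in\supp_w(\trop(f))}
\overline{t^{-\val(f_u)}f_u}\;x^u,\qquad 0\ne f\in I.
\]
Give $\trop(Y)$ the structure of a finite polyhedral complex with
rational slopes such that $\inn_w(I)$ is constant on the relative
interior of each cell; the Gr\"obner complex provides one. Let $\sigma$
be a cell that is maximal under inclusion, and let $w$ be in its
relative interior. Then $\mult(\sigma)$ is the sum of the lengths of
$\K[\mathbb Z^n]/\inn_w(I)$ at its minimal primes.

The next two lemmas are known facts about initial ideals and involve no
congruences. For the first, compare the proof of
\cite[Proposition~3.4]{MR20} and \cite[Section~3]{MR18}; for the second,
compare \cite[Lemma~3.4.7]{MS15}. We include proofs that apply to every
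$\Gamma$ and every subscheme $Y$.

\begin{lemma}\label{l:initial}
Every element of $\inn_w(I)$ is a sum of initial forms $\inn_w(f)$,
$f\in I$, with disjoint supports.
\end{lemma}

\begin{proof}
For $\gamma\in\mathbb R$, let $J_\gamma$ consist of $0$ and the forms
$\inn_w(f)$ with $f\in I$ and $\trop(f)(w)=\gamma$. This is a
$\K$-vector space, since it is the image of the $R$-module
$\{f\in I:\trop(f)(w)\ge\gamma\}$ under the $R$-linear map
\[
f\longmapsto\sum_{u\,:\,w\cdot u\in\gamma+\Gamma}
\overline{t^{w\cdot u-\gamma}f_u}\;x^u .
\]
As $x^uJ_\gamma=J_{\gamma+w\cdot u}$, the sum of the $J_\gamma$ is an
ideal, so it is $\inn_w(I)$. Multiplying $f$ by $t^c$ with $c\in\Gamma$
shows that $J_\gamma$ depends only on the coset $\gamma+\Gamma$.
Different cosets involve disjoint sets of monomials.
\end{proof}

Let $L\subset\mathbb R^n$ be the linear space parallel to $\sigma$, and
let $N=\mathbb Z^n\cap L^\perp$. We use two textbook results. First, the
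tropical variety of $\inn_w(I)$, for the trivial valuation on $\K$, is
the star of $\trop(Y)$ at $w$ \cite[Lemma~3.3.6]{MS15}; here the star is
$L$, because $\sigma$ is maximal. Second, a subvariety of a torus and
its tropicalization have the same dimension
\cite[Theorem~3.3.8]{MS15}. Together they show that
$\K[\mathbb Z^n]/\inn_w(I)$ has Krull dimension $m:=\dim L$.

\begin{lemma}\label{l:classical}
Let $J=\inn_w(I)$ and $C=\K[N]/(J\cap\K[N])$. Then
$\mult(\sigma)=\dim_\K C$.
\end{lemma}

\begin{proof}
Choose a basis of $\mathbb Z^n$ in which $L=\mathbb R^m\times\{0\}$, and
choose $z\in L$ with $z_1,\dots,z_m$ linearly independent over
$\mathbb Q$. For $0\neq f\in I$ and small $\varepsilon>0$ we have
$\inn_z(\inn_w(f))=\inn_{w+\varepsilon z}(f)\in J$. By
Lemma~\ref{l:initial}, $\inn_z(g)\in J$ for every nonzero $g\in J$.
Subtracting and repeating, we see that $J$ is graded by the exponents of
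$x_1,\dots,x_m$. Therefore
\[
\K[\mathbb Z^n]/J=C[x_1^{\pm1},\dots,x_m^{\pm1}].
\]
This ring has dimension $m$, so $C$ is a finite product of local
Artinian rings $C_i$ with residue field $\K$. Each
$C_i[x_1^{\pm1},\dots,x_m^{\pm1}]$ has one minimal prime, and a
composition series of $C_i$ shows that the length there is
$\dim_\K C_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mult}]
The monomials $x^u$ with $u\in N$ span $C$. By Lemma~\ref{l:classical},
$\mult(\sigma)$ is thus the largest size of a set $E\subset N$ that
supports no nonzero element of $\inn_w(I)$. By Lemma~\ref{l:initial},
$E$ supports such an element if and only if it contains
$\supp(\inn_w(f))=\supp_w(\trop(f))$ for some nonzero $f\in I$. By
\eqref{eq:sums}, this happens if and only if $E$ contains $\supp_w(F)$
for some $F\ne\infty$ in $\trop(I)$. Hence
\begin{equation}\label{eq:mult}
\mult(\sigma)=\max\bigl\{\,|E| : E\subset N,\
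\supp_w(F)\not\subset E \text{ for all } F\in\trop(I)\setminus\{\infty\}\bigr\}.
\end{equation}
The lattice $N$ is determined by the set $\trop(Y)$ near $w$. The
right-hand side therefore depends only on $w$ and $\trop(I)$, and so, by
Proposition~\ref{p:key}, only on $w$ and $\Trop(I)$. For any other
polyhedral structure on $\trop(Y)$, passing to a common refinement shows
that \eqref{eq:mult} gives the multiplicity at a general point of each
maximal cell.
\end{proof}

\section{Valuated matroids and equivalence classes}\label{s:matroids}

In this section we complete the proof of Theorem~\ref{t:equivalent}, and
then prove the converse of Lemma~\ref{l:invariant}.

For a homogeneous ideal $I$, let $E_d\subset\mathbb N^{n+1}$ be the set
of exponents of degree $d$. The \emph{valuated matroid} of $I_d$ is the
vector of valuations of the Pl\"ucker coordinates of the annihilator
$I_d^\perp\subset K^{E_d}$, taken up to an additive constant
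\cite[Definition~4.1]{MR20}. The matrix with columns $x^u\in A_d\cong
K^r$, for $u\in E_d$, has kernel $I_d$ and hence row space $I_d^\perp$.
This valuated matroid is therefore the function $p_{E_d}$ of
Section~\ref{s:congruence}.

For a Laurent ideal $I$, let $E_d\subset\mathbb N^n$ instead be the set
of exponents of degree at most $d$. Setting $x_0=1$ identifies $I^h_d$
with the space of elements of $I$ supported in $E_d$, so the valuated
matroid of $I^h_d$ is again $p_{E_d}$. We can thus treat both cases at
once.

\begin{proof}[Proof of $(2)\Leftrightarrow(3)$ in Theorem~\ref{t:equivalent}]
Suppose that $\trop(I)$ is given. By \eqref{eq:sums}, a set is
independent if and only if it supports no element $F\neq\infty$ of
$\trop(I)$, so we know the bases of $E_d$. For a basis $B$ and
$u\in E_d\setminus B$, the only $F\in\trop(I)$ supported in $B\cup u$
with $F_u=0$ is $\trop(g_{B,u})$. By \eqref{eq:cramer}, we then know how
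$p_{E_d}$ changes when one element of a basis is exchanged. Any two
bases are joined by such exchanges, so $p_{E_d}$ is determined up to a
constant.

Conversely, by \eqref{eq:cramer} the functions $p_{E_d}$ determine the
polynomials
\[
\trop(g_{B,u}),\qquad d\ge0,\quad B\text{ a basis of }E_d,\quad
u\in E_d\setminus B.
\]
We claim that these generate $\trop(I)$. By Proposition~\ref{p:key}, it
is enough to show that every circuit $g=g_{B,u}$ is one of those listed,
up to a monomial factor. We may take $B=\supp(g)\setminus u$. In the
Laurent case, multiplying by a monomial moves $B\cup u$ into some $E_d$.
In the homogeneous case, each homogeneous component of $g$ lies in $I$
and so is a scalar multiple of $g$; thus $B\cup u$ already lies in some
$E_d$. Enlarging $B$ to a basis of $E_d$ does not change $g_{B,u}$,
which proves the claim.
\end{proof}

Both theorems are now proved. The same choice of basis describes the
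whole congruence; a different criterion, in terms of normal forms, is
\cite[Proposition~4.4]{MR20}.

\begin{proposition}
If $\langle F,\varphi\rangle=\langle G,\varphi\rangle$ for every linear
functional $\varphi\colon A\to K$, then $F\sim G$.
\end{proposition}

\begin{proof}
Choose $B\subset\supp(F)$ and $\varphi_b$ as in the proof of
Proposition~\ref{p:key}. The inequalities \eqref{eq:optimal} use only
the minimality of $B$, and they give $\langle F,\varphi_b\rangle=F_b$.
Let $u\in\supp(G)$. If $\varphi$ vanishes on all $x^b$ with $b\in B$,
then $\langle G,\varphi\rangle=\langle F,\varphi\rangle=\infty$, so
$\varphi(x^u)=0$. Hence we can write $x^u=\sum_{b\in B}c_{ub}x^b$ in
$A$, and
\[
G_u+\val(c_{ub})\ \ge\ \langle G,\varphi_b\rangle\ =\ F_b
\qquad\text{for all } b\in B.
\]
If $u\in B$, this gives $F=F\oplus G_u\odot x^u$. If $u\notin B$, it
gives
\[
F=F\oplus G_u\odot\trop(g_{B,u})^{\hat u}
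\ \sim\ F\oplus G_u\odot\trop(g_{B,u})=F\oplus G_u\odot x^u.
\]
Summing over $u$ yields $F\sim F\oplus G$. By symmetry $G\sim F\oplus G$,
so $F\sim G$.
\end{proof}

\end{document}
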